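\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,tikz}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}

\newcommand{\M}{\mathcal M}
\newcommand{\J}{\mathcal J}
\newcommand{\K}{\mathcal K}
\newcommand{\bn}{\mathbf n}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\codom}{codom}
\DeclareMathOperator{\rank}{rank}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}

\begin{document}

\title{A short proof of the enumeration of idempotents\\ in planar diagram monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dolinka, East, Evangelou, FitzGerald, Ham, Hyde, Loughlin and Mitchell counted the idempotents of the Motzkin, Jones and Kauffman monoids, in total and by rank, using sums over the idempotents of rank at most one. We give a short, self-contained proof of all of these formulae. We first encode every diagram, idempotent or not, by a diagram of rank at most one with some marked hooks, and then read off the markings that give idempotents. This removes the need for the lemmas on plane curves, the step-by-step reduction of rank, and the case analysis of paths in the original proof.
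\end{abstract}

\section{Introduction}\label{sect:intro}

Planar diagrams form bases of the Temperley--Lieb and Motzkin algebras \cite{Kauffman1990,BH}. Multiplying them by stacking gives the Jones monoid $\J_n$ and the Motzkin monoid $\M_n$, and keeping count of the closed loops turns $\J_n$ into the Kauffman monoid $\K_n$ \cite{BDP}. The idempotents of these three monoids were classified and counted by Dolinka et al.\ \cite{planar}, following work on the non-planar monoids in \cite{nonplanar}.

The main result of \cite{planar} says that, for $S=\M_n$ or $\J_n$, the number of idempotents is
\[
|E(S)|=\sum_{\al\in\Delta(S)}\ \prod_{\theta\in\Theta(\al)}\big(u_\theta(\al)l_\theta(\al)+1\big).
\]
Here $\al$ runs over the idempotents of rank at most $1$, $\theta$ runs over certain cycles in a graph attached to $\al$, and $u_\theta(\al)$ and $l_\theta(\al)$ count the upper and lower outer hooks on $\theta$. There are companion formulae for $\K_n$ and for each fixed rank. These results are Theorems 3.16, 3.17 and 3.19 of \cite{planar}; we use the numbering of the arXiv version throughout. The purpose of this note is to give a simpler proof of all three.

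Section \ref{sect:existing} reviews earlier work and explains where the saving comes from. Section \ref{sect:theory} contains the proof, which consists of Lemmas \ref{lem:criterion} and \ref{lem:bijection} and Proposition \ref{prop:main}; the formulae are collected in Theorem \ref{thm:main}. The classification of idempotents from \cite{planar} is not needed, and is recovered in Corollary \ref{cor:class}. Section \ref{sect:values} works through a numerical example. Our proofs do not depend on any cited result.

\section{Existing approaches}\label{sect:existing}

The only earlier proof of these formulae that we know is the original one. It begins by classifying idempotents, through a case analysis of the components of their interface graphs \cite[Proposition 3.4]{planar}. It then introduces a map $d$ on idempotents, which replaces the first two transversals by two hooks, and determines its effect and its preimages \cite[Lemmas 3.8, 3.9 and 3.11]{planar}. Iterating $d$ gives a map $D$ onto the idempotents of rank at most $1$. To invert $D$, one chooses some cycles, cuts an upper and a lower outer hook on each, and joins the ends that came from the same cycle. The main difficulty is to show that transversals coming from different cycles do not cross. This is done by separation arguments for curves in the plane \cite[Lemmas 3.12 and 3.13]{planar}.

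We keep the interface graphs and the map $D$, and we arrive at the same correspondence. The difference is that we cut \emph{arbitrary} outer hooks, equally many in each row, and join the ends \emph{from left to right}, ignoring the cycles. The result is planar by construction, and every diagram arises exactly once in this way. It might seem that we must now prove that the ends from each cycle have been joined to one another. However, there is a test for idempotency, Lemma \ref{lem:criterion}(iii), which does not ask which upper end is joined to which lower end. So the relative position of two cycles never has to be determined.

The test itself is not new. It is a form of the rank criterion \cite[Lemma 3.2]{planar}, and its short proof below uses the same idea. For Temperley--Lieb diagrams it corresponds to Kauffman's description of idempotents by factorisations of an identity morphism; see \cite{Abramsky,Kauffman2026}. The same connectivity condition governs the bilinear form on link states \cite{RSA}, and Lemma \ref{lem:criterion}(ii) is a special case of the characterisation in \cite[Section 3]{nonplanar}. The replacement of pairs of transversals by hooks is also used in the study of congruences \cite{EMRT}. Our contribution is the observation that, once $D$ is inverted on the whole monoid, this test is all that the enumeration requires.

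\section{Idempotents of planar diagram monoids}\label{sect:theory}

\subsection{Definitions and preliminaries}

Fix $n\geq1$. Place the points of $\bn=\{1,\ldots,n\}$ from left to right along the top of a rectangle, and those of $\bn'=\{1',\ldots,n'\}$ along the bottom. A \emph{Motzkin diagram} is a partition of $\bn\cup\bn'$ into blocks of size $1$ or $2$, whose blocks of size $2$ can be drawn as disjoint arcs in the rectangle. A block of size $2$ is an \emph{upper hook} $\{i,j\}$, a \emph{lower hook} $\{i',j'\}$ or a \emph{transversal} $\{i,j'\}$.

We say that a hook \emph{covers} the points of its row that lie strictly between its ends. Arcs can be drawn disjointly precisely when no two of them have ends that alternate around the rectangle. This amounts to the following three conditions.
\begin{itemize}
\item[(P1)] No two hooks each cover an end of the other.
\item[(P2)] No hook covers an end of a transversal.
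\item[(P3)] The transversals can be listed as $\{i_1,j_1'\},\ldots,\{i_r,j_r'\}$, with $i_1<\cdots<i_r$ and $j_1<\cdots<j_r$.
\end{itemize}
For a diagram called $\be$ we always use the notation of (P3), and we put
\[
\rank(\be)=r,\qquad \dom(\be)=\{i_1,\ldots,i_r\},\qquad \codom(\be)=\{j_1,\ldots,j_r\}.
\]

Placing $\al$ on top of $\be$ gives the \emph{product graph} $\Pi(\al,\be)$, which has three rows of vertices. Middle vertices have degree at most $2$, and the others have degree at most $1$. Two points of the top and bottom rows are in the same block of $\al\be$ when they are connected in $\Pi(\al,\be)$. Stacking creates no crossings, so $\al\be$ is again a Motzkin diagram. This defines the \emph{Motzkin monoid} $\M_n$. The diagrams without singleton blocks form the \emph{Jones monoid} $\J_n$.

Let $\tau(\al,\be)$ be the number of components of $\Pi(\al,\be)$ contained in the middle row, and abbreviate $\tau(\be,\be)$ to $\tau(\be)$. The \emph{twisted Motzkin monoid} $\M_n^\tau$ is the set $\{0,1,2,\ldots\}\times\M_n$ with product
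\[
(a,\al)(b,\be)=\big(a+b+\tau(\al,\be),\al\be\big).
\]
The pairs with second entry in $\J_n$ form the \emph{Kauffman monoid} $\K_n$. We write $E(S)$ for the set of idempotents of a monoid $S$. A pair $(b,\be)$ is idempotent exactly when $b=\tau(\be)=0$ and $\be^2=\be$, so we may make the identification
\begin{equation}\label{eq:EK}
E(\K_n)=\{\be\in E(\J_n):\tau(\be)=0\}.
\end{equation}
For $S=\M_n$, $\J_n$ or $\K_n$, the set of idempotents of rank $r$ is denoted by $E_r(S)$.

\subsection{Interface graphs and a test for idempotents}

The \emph{interface graph} $\Gamma_\be$ of $\be\in\M_n$ has vertex set $\bn$. It has an \emph{upper edge} between $i$ and $j$ for each hook $\{i,j\}$, and a \emph{lower edge} between $i$ and $j$ for each hook $\{i',j'\}$. We identify each edge with its hook. A vertex lies on at most one edge of each kind, so each component is a path (possibly of length $0$) or a cycle (possibly of length $2$). A vertex of $\dom(\be)$ has no upper edge, and a vertex of $\codom(\be)$ has no lower edge, so no such vertex lies on a cycle.

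The middle row of $\Pi(\be,\be)$ is a copy of $\Gamma_\be$. For each $k$, the top vertex $i_k$ is attached as a leaf to the middle vertex $j_k$, and the bottom vertex $j_k'$ is attached as a leaf to the middle vertex $i_k$. The rest of $\Pi(\be,\be)$ consists of the hooks and singletons of $\be$, lying in the top and bottom rows; these are always blocks of $\be^2$. In particular, $\tau(\be)$ is the number of components of $\Gamma_\be$ that avoid $\dom(\be)\cup\codom(\be)$.

\begin{lemma}\label{lem:criterion}
The following conditions on a diagram $\be\in\M_n$ of rank $r$ are equivalent:
\begin{enumerate}[\rm(i)]
\item $\be^2=\be$;
\item $\Gamma_\be$ has distinct components $P_1,\ldots,P_r$ such that $P_k$ is a path from $j_k$ to $i_k$;
\item every vertex of $\codom(\be)$ is connected in $\Gamma_\be$ to some vertex of $\dom(\be)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i)$\Rightarrow$(ii). The blocks $\{i_k,j_k'\}$ of $\be^2$ are the pairs of ends of $r$ distinct path components of $\Pi(\be,\be)$. Removing these ends leaves the paths $P_k$.

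(ii)$\Rightarrow$(iii). This is immediate.

(iii)$\Rightarrow$(i). For each $k$, let $j_k$ be connected to $i_{f(k)}$. Then $\{i_k,j_{f(k)}'\}$ is a transversal of $\be^2$. By (P3) for $\be^2$, the map $f:\{1,\ldots,r\}\to\{1,\ldots,r\}$ is strictly increasing, and is therefore the identity. So every block of $\be$ is a block of $\be^2$.
\end{proof}

We pause to recover the classification \cite[Proposition 3.4 and Corollaries 3.5 and 3.6]{planar}, although we will not use it. A path component of $\Gamma_\be$ is \emph{inactive} if it avoids $\dom(\be)\cup\codom(\be)$. It is \emph{active} if it has two distinct ends in this set, or is a single vertex of $\dom(\be)\cap\codom(\be)$. When $\be\in\J_n$, every vertex of degree less than $2$ lies in $\dom(\be)\cup\codom(\be)$, so there are no inactive paths.

\begin{cor}\label{cor:class}
A diagram $\be\in\M_n$ is idempotent if and only if $\Gamma_\be$ consists of cycles, inactive paths and active paths of even length. The pair $(0,\be)\in\M_n^\tau$ is idempotent if and only if all components are of the last kind, and $E(\M_n^\tau)=E(\K_n)$.
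\end{cor}

\begin{proof}
Upper and lower edges alternate along a path. Hence the active paths of even length are exactly the path components running from $\codom(\be)$ to $\dom(\be)$. So the first condition follows from Lemma \ref{lem:criterion}(ii) and implies Lemma \ref{lem:criterion}(iii). The cycles and inactive paths are the components counted by $\tau(\be)$, which gives the second claim. Finally, if $v$ lies on an active path, then neither $\{v\}$ nor $\{v'\}$ is a block, which gives the third.
\end{proof}

\subsection{A bijection onto $\M_n$ and the enumeration}

A hook of $\al\in\M_n$ is \emph{outer} if its ends are covered by no hook, and lie to the left of all ends of transversals in their row. Let $\Omega$ be the set of pairs $(\al,X)$ in which $\al\in\M_n$ has rank at most $1$, and $X$ is a set of outer hooks of $\al$ with equally many in each row. For $(\al,X)\in\Omega$, we form $\al^X$ by deleting the hooks in $X$ and, for each $k$, joining the $k$th freed point of the top row to the $k$th freed point of the bottom row, counting from the left. See Figure \ref{fig:cut}.

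\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.58]
\begin{scope}
\foreach \x in {1,...,6}{\fill(\x,2)circle(.12);\fill(\x,0)circle(.12);}
\draw (1,2) to[bend right=80] (2,2);
\draw (2,0) to[bend left=80] (3,0);
\draw[densely dashed,red,thick] (3,2) to[bend right=80] (4,2);
\draw[densely dashed,red,thick] (5,2) to[bend right=80] (6,2);
\draw[densely dashed,red,thick] (1,0) to[bend left=60] (4,0);
\draw[densely dashed,red,thick] (5,0) to[bend left=80] (6,0);
\node at (3.5,-.9) {$\al$};
\end{scope}
\begin{scope}[shift={(8,0)}]
\foreach \x in {1,...,6}{\fill(\x,1)circle(.12);}
\draw (1,1) to[bend right=80] (2,1);
\draw (2,1) to[bend left=80] (3,1);
\draw[densely dashed,red,thick] (3,1) to[bend right=80] (4,1);
\draw[densely dashed,red,thick] (5,1) to[bend right=80] (6,1);
\draw[densely dashed,red,thick] (1,1) to[bend left=60] (4,1);
\draw[densely dashed,red,thick] (5,1) to[bend left=80] (6,1);
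\node at (3.5,-.9) {$\Gamma_\al$};
\end{scope}
\begin{scope}[shift={(16,0)}]
\foreach \x in {1,...,6}{\fill(\x,2)circle(.12);\fill(\x,0)circle(.12);}
\draw (1,2) to[bend right=80] (2,2);
\draw (2,0) to[bend left=80] (3,0);
\draw (3,2)--(1,0) (4,2)--(4,0) (5,2)--(5,0) (6,2)--(6,0);
\node at (3.5,-.9) {$\al^X$};
\end{scope}
\end{tikzpicture}
\caption{A diagram $\al\in\J_6$ with the hooks of $X$ dashed, its interface graph (upper edges hang below the vertices), and the diagram $\al^X$.}
\label{fig:cut}
\end{figure}

\begin{lemma}\label{lem:bijection}
The map $(\al,X)\mapsto\al^X$ is a bijection $\Omega\to\M_n$. If $\be\in\M_n$ has rank $r$ and $t=\lfloor r/2\rfloor$, then the preimage $(\al,X)$ of $\be$ is given by
\begin{equation}\label{eq:X}
X=\big\{\{i_{2h-1},i_{2h}\},\ \{j_{2h-1}',j_{2h}'\}:1\leq h\leq t\big\},
\end{equation}
with $\al$ obtained from $\be$ by replacing its first $2t$ transversals by these hooks.
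\end{lemma}

\begin{proof}
Let $(\al,X)\in\Omega$. Then $\al^X$ inherits (P1) from $\al$. It satisfies (P2) because the freed points are not covered. It satisfies (P3) because they are joined in order, to the left of any transversal of $\al$. Outer hooks in the same row span disjoint intervals, so $X$ pairs off the freed points consecutively. Since $\rank(\al)\leq1$, the stated rule therefore recovers $(\al,X)$ from $\al^X$.

Conversely, apply the rule to any $\be\in\M_n$. No point $i_k$ or $j_k'$ is covered by a hook of $\be$, by (P2), or by a hook in $X$, since these join consecutive such points. Hence $\al$ satisfies (P1) and (P2), and it has at most one transversal, namely the last one of $\be$. It follows that $\al\in\M_n$ and that the hooks in $X$ are outer. So $(\al,X)\in\Omega$, and $\al^X=\be$.
\end{proof}

For $(\al,X)\in\Omega$, we call $X$ \emph{admissible} if it consists of exactly one upper and one lower edge from each member of some set $\Psi$ of cycles of $\Gamma_\al$.

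\begin{prop}\label{prop:main}
Let $(\al,X)\in\Omega$. Then $\al^X$ is idempotent if and only if $\al$ is idempotent and $X$ is admissible.
\end{prop}

\begin{proof}
Put $\be=\al^X$. Passing from $\al$ to $\be$ deletes the edges in $X$ from the interface graph, adds the ends of the upper ones to the domain, and adds the ends of the lower ones to the codomain.

($\Rightarrow$). Take the paths $P_1,\ldots,P_r$ of Lemma \ref{lem:criterion}(ii). Restoring the $h$th pair of edges in \eqref{eq:X} closes $P_{2h-1}$ and $P_{2h}$ into a cycle. These $t$ cycles are disjoint, so $X$ is admissible. If $\al$ has a transversal, then it is $\{i_r,j_r'\}$, and $P_r$ connects $j_r$ to $i_r$ in $\Gamma_\al$. So $\al$ is idempotent by Lemma \ref{lem:criterion}(iii).

($\Leftarrow$). Deleting a lower edge and an upper edge from a cycle leaves two paths, each running from an end of the lower edge to an end of the upper edge. Thus every vertex of $\codom(\be)\setminus\codom(\al)$ is connected to $\dom(\be)$ in $\Gamma_\be$. A vertex of $\codom(\al)$ is connected to $\dom(\al)$ by a path component of $\Gamma_\al$, by Lemma \ref{lem:criterion}(ii), and this component loses no edges. So $\be$ is idempotent by Lemma \ref{lem:criterion}(iii).
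\end{proof}

It remains to count. As in \cite{planar}, let $\Xi(\al)$ be the set of cycles of $\Gamma_\al$. For $\theta\in\Xi(\al)$, let $u_\theta(\al)$ and $l_\theta(\al)$ be the numbers of upper and lower outer hooks of $\al$ on $\theta$, and let $\Theta(\al)$ be the set of cycles for which both numbers are positive. For $S=\M_n$ or $\J_n$, put
\[
\Delta(S)=\{\al\in E(S):\rank(\al)\leq1\}.
\]
(The set $\Delta(\J_n)$ contains every Jones diagram of rank at most $1$. Indeed, Lemma \ref{lem:criterion}(iii) is vacuous in rank $0$, and in rank $1$ the path starting at $j_1$ can only stop at $i_1$.)

\begin{thm}[Dolinka et al.\ \cite{planar}]\label{thm:main}
Let $S=\M_n$ or $\J_n$, and let $r=q+2t$ with $q\in\{0,1\}$ and $t\geq0$. Then
\begin{align*}
\textup{(i)}&& |E(S)|&=\sum_{\al\in\Delta(S)}\ \prod_{\theta\in\Theta(\al)}\big(u_\theta(\al)l_\theta(\al)+1\big),\\[1mm]
\textup{(ii)}&& |E_r(S)|&=\sum_{\substack{\al\in\Delta(S)\\ \rank(\al)=q}}\ \sum_{\substack{\Psi\subseteq\Theta(\al)\\ |\Psi|=t}}\ \prod_{\theta\in\Psi}u_\theta(\al)l_\theta(\al),\\[1mm]
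\textup{(iii)}&& |E(\K_n)|&=\sum_{\substack{\al\in\Delta(\J_n)\\ \Xi(\al)=\Theta(\al)}}\ \prod_{\theta\in\Theta(\al)}u_\theta(\al)l_\theta(\al),\\[1mm]
\textup{(iv)}&& |E_r(\K_n)|&=\sum_{\substack{\al\in\Delta(\J_n),\ \rank(\al)=q\\ \Xi(\al)=\Theta(\al),\ |\Theta(\al)|=t}}\ \prod_{\theta\in\Theta(\al)}u_\theta(\al)l_\theta(\al).
\end{align*}
\end{thm}

\begin{proof}
The diagrams $\al$ and $\al^X$ have the same singletons, so one lies in $S$ if and only if the other does. By Lemma \ref{lem:bijection} and Proposition \ref{prop:main}, each idempotent $\al^X$ of $S$ is therefore obtained exactly once by choosing $\al\in\Delta(S)$, a subset $\Psi\subseteq\Theta(\al)$, and one upper and one lower outer hook on each cycle in $\Psi$. Given $\al$ and $\Psi$, there are $\prod_{\theta\in\Psi}u_\theta(\al)l_\theta(\al)$ choices of hooks, and each gives
\begin{equation}\label{eq:stats}
\rank(\al^X)=\rank(\al)+2|\Psi|\qquad\text{and}\qquad\tau(\al^X)=\tau(\al)-|\Psi|.
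\end{equation}
The second equality holds because the cycles in $\Psi$ are replaced by paths that meet the domain, while the other components are unchanged. The first equality gives (ii). Summing over all $\al$ and $\Psi$ gives (i), as one sees by expanding its product.

For $\al\in\J_n$ there are no inactive paths, so $\tau(\al)=|\Xi(\al)|$. Hence $\tau(\al^X)=0$ if and only if $\Psi=\Theta(\al)=\Xi(\al)$. Together with \eqref{eq:EK}, this gives (iii) and (iv).
\end{proof}

\begin{rem}
The restriction of $\al^X\mapsto\al$ to idempotents is the map $D$ of \cite{planar}. The proof counts each fibre separately: by \eqref{eq:stats}, for every $\al\in\Delta(\M_n)$ we have the polynomial identity
\begin{equation}\label{eq:poly}
\sum_{\be\in D^{-1}(\al)}y^{\tau(\be)}z^{\lfloor\rank(\be)/2\rfloor}
=y^{\tau(\al)-|\Theta(\al)|}\prod_{\theta\in\Theta(\al)}\big(y+u_\theta(\al)l_\theta(\al)z\big).
\end{equation}
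The case $y=1$ is \cite[Proposition 3.15]{planar}.
\end{rem}

\begin{rem}
The ordering of cycles on which the original proof depends is now a consequence. Let $\al\in\Delta(\M_n)$, and form $X$ from any one upper and any one lower outer hook on each of two cycles in $\Theta(\al)$. Then $\al^X$ is idempotent, and the forward half of the proof of Proposition \ref{prop:main} shows that the left upper hook and the left lower hook of $X$ lie on the same cycle. The upper and lower choices can be varied independently. So, in both rows, all the outer hooks of one of the cycles lie to the left of all those of the other.
\end{rem}

\section{Values}\label{sect:values}

As an illustration, we count the idempotents of $\J_6$ and $\K_6$ by hand. An element of $\Delta(\J_6)$ carries, on each of its two rows, one of the five matchings
\[
a=12|34|56,\quad b=14|23|56,\quad c=12|36|45,\quad d=16|23|45,\quad e=16|25|34.
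\]
Table \ref{tab:J6} lists the $25$ polynomials \eqref{eq:poly}. Their sum is $25+57z+13z^2+z^3$ at $y=1$, and $22z+8z^2+z^3$ at $y=0$. The coefficients count the idempotents of ranks $0,2,4,6$ in $\J_6$ and $\K_6$, respectively. These numbers, and the totals $|E(\J_6)|=96$ and $|E(\K_6)|=31$, agree with the computer calculations in \cite[Section 5]{planar}.

\begin{table}[ht]
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{|c|ccccc|}
\hline
 & a & b & c & d & e\\ \hline
a & (y+z)^3 & (y+z)(y+2z) & (y+z)(y+2z) & y+3z & y(y+2z)\\
b & (y+z)(y+2z) & y(y+z)^2 & y+4z & y(y+2z) & y+2z\\
c & (y+z)(y+2z) & y+4z & y(y+z)^2 & y(y+2z) & y+2z\\
d & y+3z & y(y+2z) & y(y+2z) & y^2(y+z) & y(y+z)\\
e & y(y+2z) & y+2z & y+2z & y(y+z) & y^2(y+z)\\ \hline
\end{array}
\]
\caption{The polynomials \eqref{eq:poly} for $\al\in\Delta(\J_6)$, indexed by the upper and lower matchings.}
\label{tab:J6}
\end{table}

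\begin{thebibliography}{9}
\small

\bibitem{Abramsky}
S.~Abramsky. Temperley--Lieb algebra: from knot theory to logic and computation via quantum mechanics. In \emph{Mathematics of Quantum Computation and Quantum Technology}, pages 515--558, 2007. arXiv:0910.2737.

\bibitem{BH}
G.~Benkart and T.~Halverson. Motzkin algebras. \emph{European J. Combin.}, 36:473--502, 2014.

\bibitem{BDP}
M.~Borisavljevi\'c, K.~Do\v sen and Z.~Petri\'c. Kauffman monoids. \emph{J. Knot Theory Ramifications}, 11(2):127--143, 2002.

\bibitem{nonplanar}
I.~Dolinka, J.~East, A.~Evangelou, D.~FitzGerald, N.~Ham, J.~Hyde and N.~Loughlin. Enumeration of idempotents in diagram semigroups and algebras. \emph{J. Combin. Theory Ser. A}, 131:119--152, 2015. arXiv:1408.2021.

\bibitem{planar}
I.~Dolinka, J.~East, A.~Evangelou, D.~FitzGerald, N.~Ham, J.~Hyde, N.~Loughlin and J.~D.~Mitchell. Enumeration of idempotents in planar diagram monoids. \emph{J. Algebra}, 522:351--385, 2019. arXiv:1507.04838.

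\bibitem{EMRT}
J.~East, J.~D.~Mitchell, N.~Ru\v skuc and M.~Torpey. Congruence lattices of finite diagram monoids. \emph{Adv. Math.}, 333:931--1003, 2018.

\bibitem{Kauffman1990}
L.~H.~Kauffman. An invariant of regular isotopy. \emph{Trans. Amer. Math. Soc.}, 318(2):417--471, 1990.

\bibitem{Kauffman2026}
L.~H.~Kauffman. Idempotents in the Temperley--Lieb monoid and other categories. Preprint, 2026. arXiv:2609.34282.

\bibitem{RSA}
D.~Ridout and Y.~Saint-Aubin. Standard modules, induction and the structure of the Temperley--Lieb algebra. \emph{Adv. Theor. Math. Phys.}, 18(5):957--1041, 2014.

\end{thebibliography}

\end{document}
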